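# A regular surface with $p_g=3$ and $K^2=34$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A canonical map of degree greater than $32$ can occur only on a surface with $p_g=3$, $q=0$ and $K^2>32$. To our knowledge, all such surfaces known so far are ball quotients. We construct, by explicit equations, a minimal surface with $p_g=3$, $q=0$ and $K^2=34$. It is a free quotient of a resolved double covering of $C\times C$, where $C$ is a curve of genus $9$. Its canonical system has base points, so the existence of canonical maps of degree $33$, $34$ and $35$ remains open.

*2020 Mathematics Subject Classification:* 14J29.

*Keywords:* surface of general type; canonical map; positive index.

## 1. Introduction

Let $S$ be a minimal complex surface of general type whose canonical map is generically finite of degree $d$. Beauville's argument [Be] gives
$$d\,(p_g-2)\le K^2\le 9\chi=9(p_g+1-q).$$
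Hence $d\le 36$, and the basic problem is to decide which degrees occur (see the survey [MP]). Gleissner, Pignatelli and Rito [GPR] reached $d=32$ with product-quotient surfaces. Rito [Ri] obtained $d=36$ from an étale covering of a fake projective plane. Several smaller values have been found since, for instance in [Bi].

The degrees $33$, $34$ and $35$ present a difficulty of their own. By the inequality above they require
$$p_g=3,\qquad q=0,\qquad 33\le K^2\le 36. \tag{1}$$
Such a surface is regular, has $\chi=4$, and has positive index $K^2-8\chi$. The method of [GPR] yields only surfaces with $K^2\le 8\chi$; see [Fa] for the regular product-quotient surfaces with $\chi=4$ and $23\le K^2\le 32$. As far as we know, the only surfaces in the literature that satisfy (1) are ball quotients, which have $K^2=36$. We show that there is another one.

**Theorem 1.1.** *There is a smooth surface $S$ with ample canonical class and*
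$$p_g=3,\qquad q=0,\qquad K^2=34,\qquad c_2=14.$$
*It has an étale double covering with $p_g=7$, $q=0$ and $K^2=68$.*

This falls short of a new canonical degree. The surface has the invariants required for a canonical morphism of degree $34$. However, it contains two elliptic curves that force base points on the canonical system, and so $d\le 32$ (Proposition 5.1).

The construction combines two known ideas.

- The first is to obtain positive index by covering a product of curves with branching along correspondences. This goes back to Kodaira [Ko] and Hirzebruch [H1]; see also [CR]. Branch curves with ordinary quadruple points were used by Hirzebruch [H2] on a product of elliptic curves.
- The second is to divide by a group that exchanges the two factors, as in the mixed surfaces of [Ca], [Fr] and [CF]. In particular, an action of $D_4\times(\mathbb Z/2)^2$ on a curve of genus $9$ with five branch points already appears in Frapporti's work [Fr].

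Our group has order $64$ and is far from acting freely on $C\times C$, where it has both isolated fixed points and fixed curves. The point of the construction is that it lifts to the double covering, and that the lift is free. The quotient therefore keeps the slope $K^2/\chi=17/2$, while $\chi$ drops to $4$ and the irregularity drops to $0$.

Section 2 recalls the formulas for double coverings. Section 3 describes the curve, Section 4 proves Theorem 1.1, and Section 5 discusses the canonical map. No computer calculations are used.

## 2. Double coverings and canonical systems

We use the following standard facts; see [BHPV, III.7 and V.22].

**Proposition 2.1.** *Let $Y$ be a smooth projective surface and let $B\in|2L|$ be a reduced curve whose only singularities are $k$ ordinary quadruple points. Blow up these points, and let $X$ be the double covering branched along the strict transform of $B$ and determined by $L$. Then $X$ is smooth, and over each quadruple point there is a smooth elliptic curve of self-intersection $-2$. Moreover*
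$$K_X^2=2(K_Y+L)^2-2k,\qquad \chi(\mathcal O_X)=2\chi(\mathcal O_Y)+\tfrac12L(K_Y+L)-k.$$
*If $\mathcal I$ is the ideal sheaf of the quadruple points, the eigenspace decomposition for the covering involution is*
$$H^1(X,K_X)=H^1(Y,K_Y)\oplus H^1\bigl(Y,\mathcal I(K_Y+L)\bigr). \tag{2}$$

Suppose that $L$ is ample. By Kodaira vanishing, the second summand of (2) is the cokernel of the evaluation map
$$\mathrm{ev}\colon H^0(Y,K_Y+L)\longrightarrow\bigoplus_{P\in\operatorname{Sing}B}(K_Y+L)|_P . \tag{3}$$

Suppose also that $L$ is effective and that the covering is given by $w^2=\Phi$, where $\operatorname{div}\Phi=B-2L$. The sections of $K_Y+L$ are identified with the anti-invariant forms $\omega/w$, where $\omega$ is a $2$-form on $Y$ with poles bounded by $L$. With this identification, (2) and (3) are equivariant for any group that acts compatibly on $X$ and $Y$.

## 3. The curve

### 3.1. Two coverings of the line

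Let $C_0$ be the smooth plane quartic with affine equation $x^4+y^4=2$. The involutions
$$a(x,y)=(y,x),\qquad c(x,y)=(iy,-ix)$$
generate a dihedral group $D$ of order $8$, with central involution $s(x,y)=(-x,-y)$. The function $p=xy$ is invariant and has degree $8$, so it is the quotient map. There are five branch points, each of index $2$:

- the fixed points of $a$ and $as$ lie on $x=\pm y$, over $p=\pm1$;
- the fixed points of $c$ and $cs$ lie on $x=\pm iy$, over $p=\pm i$;
- the fixed points of $s$ are the four points at infinity, over $p=\infty$.

The second covering is
$$\mathbb P^1\longrightarrow\mathbb P^1,\qquad t\longmapsto p=-1+\frac{i-1}{4}\,(t-t^{-1})^2 .$$
It is Galois with group $(\mathbb Z/2)^2$. The involutions $t\mapsto 1/t$, $t\mapsto-1/t$ and $t\mapsto -t$ have their fixed points over $p=-1$, $p=-i$ and $p=\infty$, respectively.

Let $C$ be the normalized fibre product of the two coverings. It has the affine model
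$$x^4+y^4=2,\qquad xy=-1+\frac{i-1}{4}\,(t-t^{-1})^2 . \tag{4}$$
Let $D$ act trivially on $t$, and set
$$m(x,y,t)=(x,y,-1/t),\qquad n(x,y,t)=(-x,-y,-t).$$

**Lemma 3.1.** *The curve $C$ is irreducible of genus $9$, and $C\to C_0$ is étale of degree $4$. The map $p\colon C\to\mathbb P^1$ is Galois with group*
$$H=D\times\langle m,n\rangle\cong D\times(\mathbb Z/2)^2 .$$
*The nontrivial elements of $H$ that have fixed points form the set*
$$\Sigma=\{a,\ as,\ c,\ cs,\ amn,\ asmn,\ cm,\ csm,\ n\}.$$

*Proof.* The inertia groups of the first covering over $1$ and $i$ generate $D$, while the second covering is unramified over these two points. Hence the two Galois coverings have no nontrivial common intermediate covering. So $C$ is irreducible and its Galois group is the product of the two groups, which is $H$.

Each branch point of the second covering is a branch point of the first, and all the indices are $2$. Hence $C\to C_0$ is étale, and $2g(C)-2=16$.

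Each inertia group of $C\to\mathbb P^1$ has order $2$ and maps onto the corresponding inertia groups of the two coverings. This gives $a,as$ over $1$; $c,cs$ over $i$; $amn,asmn$ over $-1$; $cm,csm$ over $-i$; and $n$ over $\infty$. ∎

Let $\varphi$ be the automorphism of $H$ that exchanges $a$ with $c$ and $m$ with $n$. It fixes $s$, and
$$\varphi(\Sigma)=\{c,\ cs,\ a,\ as,\ cmn,\ csmn,\ an,\ asn,\ m\}.$$
Therefore
$$\Sigma\cap\varphi(\Sigma)=\{a,\ as,\ c,\ cs\}. \tag{5}$$

### 3.2. Some functions on $C$

Write $\operatorname{div}t=Z_0-Z_\infty$ and $Z=Z_0+Z_\infty$. The divisors $Z_0$ and $Z_\infty$ are reduced of degree $8$, and $Z$ is the pull-back of the line at infinity of $C_0$. The functions $x$ and $y$ generate $\mathcal O_C(Z)$.

Put $r=x/y$. On $C_0$ we have $2y^{-4}=r^4+1$. So $r\colon C\to\mathbb P^1$ has degree $16$ and is branched exactly over the four roots of $r^4=-1$. Over each root there are four points, all in $Z$ and all of ramification index $4$.

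We also need
$$\eta=\frac{dx}{y^3}=-\frac{dy}{x^3},\qquad z=\frac{x^2-y^2}{t-t^{-1}} .$$
The divisor of $\eta$ is $Z$. From $(x^2-y^2)^2=2(1-p^2)$ and (4) we get $z^2=\frac{i-1}{2}(1-p)$, so the polar divisor of $z$ is exactly $Z$. The group $H$ multiplies $\eta$ and $z$ by the following signs:
$$
\begin{array}{c|ccccc}
 & a & c & m & n & s\\ \hline
\eta & - & - & + & + & +\\
z & - & + & + & - & +
\end{array}
\tag{6}
$$

## 4. The surface with $K^2=34$

### 4.1. The double covering

Let $Y=C\times C$. A subscript $1$ or $2$ denotes pull-back from the corresponding factor. Consider the equation
$$w^2=\Phi,\qquad \Phi=t_1t_2\,(x_1x_2+i\,y_1y_2). \tag{7}$$
We have $\operatorname{div}\Phi=B-2L$, where
$$L=Z_\infty\times C+C\times Z_\infty$$
and $B$ is the pull-back of the curve $r_1r_2=-i$ in $\mathbb P^1\times\mathbb P^1$.

**Lemma 4.1.** *The singularities of $B$ are $64$ ordinary quadruple points, all lying in $Z\times Z$.*

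*Proof.* The involution $r\mapsto-i/r$ permutes the roots of $r^4=-1$. So for $(P_1,P_2)\in B$, the map $r$ is ramified either at both points or at neither. If it is ramified at neither, $B$ is smooth at $(P_1,P_2)$.

If it is ramified at both, choose local coordinates $u_j$ at $P_j$ such that $r=r(P_j)\exp(u_j^4)$. Then $B$ has local equation $u_1^4+u_2^4=0$. There are $16$ choices for $P_1$, and for each of them there are $4$ choices for $P_2$. ∎

Let $X$ be the smooth surface given by Proposition 2.1. We have
$$K_Y^2=512,\qquad \chi(\mathcal O_Y)=64,\qquad K_YL=256,\qquad L^2=128.$$
Hence
$$K_X^2=2\cdot1152-128=64\cdot34,\qquad \chi(\mathcal O_X)=128+192-64=64\cdot4. \tag{8}$$

The surface $X$ is of general type because it dominates $Y$. It contains no rational curve, because $Y$ contains none and the curves contracted by $X\to Y$ are elliptic. Therefore $K_X$ is ample, and every birational self-map of $X$ is an automorphism.

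### 4.2. The group

Define
$$
\begin{aligned}
\alpha(P_1,P_2,w)&=(aP_1,\ cP_2,\ -w), &\qquad \mu(P_1,P_2,w)&=(mP_1,\ nP_2,\ iw/t_1),\\
\gamma(P_1,P_2,w)&=(cP_1,\ aP_2,\ -w), &\qquad \nu(P_1,P_2,w)&=(nP_1,\ mP_2,\ iw/t_2),\\
\tau(P_1,P_2,w)&=(P_2,\ P_1,\ -w).
\end{aligned}
$$
The maps $(a,c)$ and $(c,a)$ and the exchange of the factors fix $\Phi$. The maps $(m,n)$ and $(n,m)$ send $\Phi$ to $-\Phi/t_1^2$ and $-\Phi/t_2^2$, respectively. So all five maps preserve (7) and define automorphisms of $X$. Set
$$G^0=\langle\alpha,\gamma,\mu,\nu\rangle,\qquad G=\langle G^0,\tau\rangle .$$

**Lemma 4.2.** *The action on the first factor gives an isomorphism $G^0\cong H$. The element of $G^0$ corresponding to $h\in H$ acts on $Y$ as $(h,\varphi(h))$. Moreover $G=G^0\rtimes\langle\tau\rangle$ has order $64$.*

*Proof.* Clearly $\alpha^2=\gamma^2=(\alpha\gamma)^4=1$. Since $a$ and $c$ fix $t$, the maps $\alpha$ and $\gamma$ commute with $\mu$ and $\nu$.

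The last coordinate of $\mu^2$ is
$$\frac{i\,(iw/t_1)}{-1/t_1}=w .$$
So $\mu^2=1$, and likewise $\nu^2=1$. Both $\mu\nu$ and $\nu\mu$ have last coordinate $w/(t_1t_2)$, so $\mu\nu=\nu\mu$.

Thus $|G^0|\le32$, and the surjection $G^0\to H$ is an isomorphism. The description of the action on $Y$ holds for the generators, hence for all of $G^0$. Finally $\tau^2=1$, $\tau\alpha\tau=\gamma$ and $\tau\mu\tau=\nu$. ∎

**Proposition 4.3.** *The group $G$ acts freely on $X$.*

*Proof.* **Step 1: $G^0$ acts freely.** By (5), the nontrivial elements of $G^0$ with fixed points on $Y$ are those corresponding to $a$, $as$, $c$ and $cs$. All four are conjugate to $\alpha$ in $G$, so it is enough to consider $\alpha$.

At a fixed point of $(a,c)$ we have
$$x_1=y_1,\qquad x_2=iy_2,\qquad y_1^4=y_2^4=1,\qquad t_1,t_2\ne0,\infty .$$
There $\Phi=2i\,t_1t_2y_1y_2$ is finite and nonzero. So two points of $X$ lie over this point, and $\alpha$ exchanges them.

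**Step 2: $\tau$ has no fixed point.** A fixed point would lie over a point $(P,P)$ of the diagonal. Near $(P,P)$ the covering has a regular fibre coordinate $w'$, equal to $w$ if $P\notin Z_\infty$ and to $w/(t_1t_2)$ if $P\in Z_\infty$. In both cases $\tau$ sends $w'$ to $-w'$. So there is no fixed point over $(P,P)$ unless $(P,P)\in B$.

If $(P,P)\in B$, then $r(P)^2=-i$. Hence $r(P)^4=-1$, and $(P,P)$ is a quadruple point. Use the same coordinate $u$ of Lemma 4.1 on both factors. Then
$$w'^2=\varepsilon\cdot(u_1^4+u_2^4),$$
where $\varepsilon$ is a unit that is symmetric in $u_1,u_2$. A local square root of $\varepsilon$ is again symmetric, so we may assume $\varepsilon=1$.

The exceptional curve over $(P,P)$ is the curve $w'^2=u_1^4+u_2^4$ in $\mathbb P(1,1,2)$, and $\tau$ acts on it by
$$(u_1:u_2:w')\longmapsto(u_2:u_1:-w').$$
A fixed point must have the form $(1:\pm1:w')$ with $w'^2=2$. The image of such a point is $(1:\pm1:-w')$, which is a different point.

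**Step 3: the remaining elements.** Suppose that $\tau g$, with $g\in G^0$, has a fixed point. Its square lies in $G^0$, so it is trivial by Step 1. Writing $\bar g=\tau g\tau$, this says $\bar g=g^{-1}$. The solutions are the eight elements of
$$\langle\alpha\gamma\rangle\times\langle\mu\nu\rangle .$$
These are exactly the elements $\bar kk^{-1}$ with $k\in\{1,\alpha,\gamma,\alpha\gamma\}\cdot\{1,\mu\}$. Hence $\tau g=k\tau k^{-1}$ is conjugate to $\tau$, contradicting Step 2. ∎

Set
$$S'=X/G^0,\qquad S=X/G .$$
Both surfaces are smooth with ample canonical class, and $S'\to S$ is an étale double covering. By (8),
$$K_{S'}^2=68,\quad\chi(\mathcal O_{S'})=8,\qquad K_S^2=34,\quad\chi(\mathcal O_S)=4. \tag{9}$$

### 4.3. The irregularity

**Proposition 4.4.** *We have $q(S')=0$.*

*Proof.* Since $X\to S'$ is étale, $q(S')=\dim H^1(X,K_X)^{G^0}$. We use the decomposition (2).

The first summand is dual to $H^1(C,\mathcal O_C)^{\oplus2}$. It has no invariants, because $G^0$ acts on each factor through the whole of $H$ and $C/H\cong\mathbb P^1$.

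As $L$ is ample, it remains to prove that the map (3) is surjective on $G^0$-invariants. The nontrivial stabilizer of a point of $Z$ is $\langle n\rangle$, and $\varphi(n)=m$ has no fixed points. So $G^0$ acts freely on $Z\times Z$, and the $64$ quadruple points form two orbits. The invariant part of the target of (3) therefore has dimension $2$. It suffices to find two invariant sections with linearly independent images.

*The first section.* Put
$$\theta=1+it_1+it_2+t_1t_2,\qquad \Omega=\frac{z_1z_2\,\theta\;\eta_1\wedge\eta_2}{w}.$$
The form $z\eta$ is holomorphic on $C$ and has no zero on $Z$. The function $\theta$ is a section of $\mathcal O_Y(L)$. Its four coefficients are nonzero, so it generates $\mathcal O_Y(L)$ at every point with $t_1,t_2\in\{0,\infty\}$. Hence $\Omega$ is a section of $K_Y+L$ that vanishes at no quadruple point.

By (6), $\alpha$ and $\gamma$ change the signs of $z_1z_2$ and $w$, and they fix $\theta$ and $\eta_1\wedge\eta_2$. So they fix $\Omega$. The map $\mu$ fixes $\eta_1\wedge\eta_2$, and
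$$\mu^*(z_1z_2)=-z_1z_2,\qquad \mu^*\theta=-\frac{i}{t_1}\,\theta,\qquad \mu^*w=\frac{i}{t_1}\,w .$$
So $\mu$ fixes $\Omega$, and by symmetry so does $\nu$.

*The second section.* Put
$$f=\frac{x_1x_2-i\,y_1y_2}{z_1z_2}.$$
Each of $\alpha,\gamma,\mu,\nu$ changes the sign of both the numerator and the denominator, so $f$ is $G^0$-invariant. Since $x\eta$ and $y\eta$ are holomorphic, $f\Omega$ is a second invariant section of $K_Y+L$.

*Independence.* The function $y/z$ is a unit along $Z$, and $r_1r_2=-i$ on $B$. So at a quadruple point $f$ takes the finite nonzero value
$$(r_1r_2-i)\,\frac{y_1y_2}{z_1z_2}=-2i\,\frac{y_1y_2}{z_1z_2}.$$
The involution $(s,\mathrm{id})$ of $Y$ preserves $B$ and sends $f$ to $-f$. Hence $f$ is not constant on the set of quadruple points. It follows that $\mathrm{ev}(\Omega)$ and $\mathrm{ev}(f\Omega)$ are linearly independent. ∎

*Proof of Theorem 1.1.* We have $q(S)\le q(S')=0$. Then (9) gives $p_g(S)=3$ and $p_g(S')=7$, and Noether's formula gives $c_2(S)=48-34=14$. ∎

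## 5. The canonical map

**Proposition 5.1.** *The surface $S$ contains two disjoint smooth elliptic curves of self-intersection $-1$, and each of them contains a base point of $|K_S|$. If the canonical map of $S$ is generically finite, its degree is at most $32$.*

*Proof.* The $64$ exceptional curves of $X\to Y$ form two orbits under $G^0$. The involution $\tau$ preserves the exceptional curves lying over the diagonal. So it preserves one of the two orbits, and hence both.

Each exceptional curve thus has a stabilizer of order $2$ in $G$, and this stabilizer acts freely. The two orbits give disjoint smooth elliptic curves $E_1,E_2\subset S$ with $E_j^2=-1$ and $K_SE_j=1$. A line bundle of degree $1$ on an elliptic curve has a base point, so $|K_S|$ has a base point on each $E_j$.

Suppose the canonical map is generically finite of degree $d$. Write $|K_S|=|M|+F$, where $F$ is the fixed part. If $F=0$, the two base points give $d\le K_S^2-2=32$. If $F\ne0$, then $K_SF\ge1$ by ampleness and $MF\ge2$ by the $2$-connectedness of canonical divisors. In that case
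$$d\le M^2=K_S^2-K_SF-MF\le31 .\qquad ∎$$

**Remark 5.2.** These two base points arise in the last quotient. On $S'$ the corresponding elliptic curves have self-intersection $-2$, and it is the action of $\tau$ on each of them that lowers their canonical degree to $1$. We do not know whether some other surface with $p_g=3$, $q=0$ and $K^2=34$ has a base point free canonical system. Nor do we know whether $K^2=33$ or $K^2=35$ occurs in (1).
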